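\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\hmu}[1]{\widehat\mu^{(#1)}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\kw}{k_{\mathfrak w}}
\newcommand{\ks}{k_{\mathfrak s}}

\begin{document}
\title{Full oracle adaptation by early stopping\\ in nonlinear statistical inverse problems}
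\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe $Y=F(\mu)+\delta\xi$, where $F$ is nonlinear and $\xi$ is Gaussian white noise, and estimate $\mu$ by gradient descent on the non-convex least squares criterion. The iteration is stopped once the current gradient has the size of pure noise on all scales from the current resolution upwards. We prove that this rule satisfies an oracle inequality in the reconstruction norm, and simultaneously in a scale of Sobolev norms. There is no logarithmic loss and no remainder that grows with the dimension.

The linearisation must obey a two-sided smoothing estimate and the signal must have a minimal regularity. The only restriction on the nonlinearity is Lipschitz continuity of $F'$. The result covers nonlinear Landweber iteration and a multilevel variant, which is stopped with a universal threshold after $O(\log^2(1/\delta))$ gradient evaluations. As applications we obtain the minimax rates, adaptively and at this cost, for the non-Abelian X-ray transform and for data assimilation with the Navier--Stokes equations.
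\end{abstract}

\noindent{\it Key words and Phrases:} Nonlinear inverse problems. Early stopping. Adaptive estimation. Oracle inequality. Landweber iteration. Non-Abelian X-ray transform.\\
\noindent{\it AMS subject classification:} 65J20, 65J15, 62G05.

\section{Introduction and main results}

\subsection{Motivation}

\subsubsection*{Nonlinear statistical inverse problems}
The initial state of a fluid, or a magnetic field crossed by polarised neutrons, is measured through the solution of a differential equation. This solution depends nonlinearly on the unknown. A standard model for such data is
\begin{equation}\label{eq:model}
Y=F(\mu)+\delta\xi,
\end{equation}
where $F$ is a known map into a real separable Hilbert space $(\cH,\norm{\cdot})$, $\xi$ is Gaussian white noise on $\cH$ and $\delta>0$ is the noise level. Nickl \cite{Ni} surveys the statistical theory. Two difficulties distinguish \eqref{eq:model} from its linear counterpart. The least squares criterion is not convex, and the operator $F'(\mu)$ that determines the statistical accuracy is itself unknown.

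\subsubsection*{Gradient descent and regularisation}
The basic numerical method is the nonlinear Landweber iteration
\begin{equation}\label{eq:LW}
\hmu{m+1}=\hmu m+F'(\hmu m)^*\big(Y-F(\hmu m)\big),
\end{equation}
possibly with a preconditioner. Each step costs one forward and one adjoint solve. If the iteration runs for too long, it fits the noise and may leave the region in which $F$ is well behaved. The right number of steps depends on the unknown signal. We ask whether it can be recognised while the iteration is running.

\subsection{Adaptivity, oracles and earlier work}

The aim is a stopping rule $\tau$ whose error is, for each individual signal, within a constant factor of the best balance between bias and variance. Blanchard, Hoffmann and Rei\ss\ \cite{BHR} formulated this programme and studied it for linear $F$ and rules based on the residual norm. In dimension $D$ the squared residual fluctuates by $\sqrt D\delta^2$, so their bounds concern oracles with at least $\sqrt D$ degrees of freedom. In the reconstruction norm their oracle inequality also requires a condition on the signal. For truncated SVD the first restriction is shared by all rules that see only the computed coefficients and the residual norm \cite{BHR2}. It reappears for conjugate gradients in Hucker and Rei\ss\ \cite{HR}. Stankewitz \cite{St} shifts the range of adaptation by smoothing the residual, and Jahn \cite{Ja} applies the discrepancy principle at many discretisation levels at once. All these results are for linear problems.

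For nonlinear $F$ and bounded deterministic noise, the theory of \eqref{eq:LW} starts with Hanke, Neubauer and Scherzer \cite{HNS}. It rests on the tangential cone condition and, for rates, on source conditions and a factorisation $F'(x)=G_xF'(\mu)$. Under such hypotheses Abhishake, M\"ucke and Helin \cite{AMH} obtain statistical rates in a random design model, with a stopping time that depends on the regularity of $\mu$. The closest adaptive result for an iterative method that we know is due to Bauer, Hohage and Munk \cite{BHM}. They select among Gauss--Newton iterates by Lepski's principle. This requires the iterates up to a maximal index and loses a logarithmic factor under random noise.

Penalised least squares estimators are analysed by Hohage and Pricop \cite{HP}, by Loubes and Lude\~na \cite{LL}, who also treat model selection, and by Nickl, van de Geer and Wang \cite{NGW}. They are defined as global minimisers of non-convex criteria, and \cite{NGW} asks whether polynomial-time algorithms can match them. Langevin methods succeed in polynomial time when started in a shrinking neighbourhood of the truth \cite{NW,BN}. If the solution of the differential equation is observed and the equation can be solved for the coefficient, adaptive plug-in estimators are available, see Koers, Szab\'o and van der Vaart \cite{KSV} and Wang \cite{Wa}. We use no such structure.

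\subsection{Mathematical setting}

We identify a signal with its coefficients in a fixed basis $(e_i)_{i\ge1}$, for instance a Fourier or wavelet basis in dimension $d$. This basis need not diagonalise any operator. For $\sigma\in\R$ let $H^\sigma$ be the sequence space with norm
\[\norm x_\sigma^2=\sum_{i\ge1}i^{2\sigma/d}x_i^2,\]
and let $H^\sigma(R)$ be its closed ball of radius $R$. The iteration starts at $x^\circ\in H^\beta$, and we suppose $\mu\in\cD=\{x:\norm{x-x^\circ}_\beta\le1\}$.

\begin{assumption}[{\bf F}]
The map $F$ is G\^ateaux differentiable on $\cD$. There are $p,r\ge0$, $q\ge-p$, $c\in(0,1]$ and $L\ge1$ with
\begin{equation}\label{eq:beta}
\beta>r+\max(q+p,\,d/2)
\end{equation}
such that for all $x,x'\in\cD$ and $h\in H^\beta$
\begin{align}
\norm{F'(x)h}&\le\norm h_{-p},\tag{\bf F1}\\
\norm{F'(\mu)h}&\ge c\norm h_{-p},\tag{\bf F2}\\
\norm{(F'(x)-F'(x'))h}&\le L\norm{x-x'}_r\norm h_q.\tag{\bf F3}
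\end{align}
\end{assumption}

Conditions {\bf F1} and {\bf F2} say that the linearised problem has degree of ill-posedness $p$, as in Cohen {\it et al.} \cite{CHR}. The constant one in {\bf F1} is obtained by rescaling $Y$, which amounts to choosing the step size. Condition {\bf F3} holds with $q=r$ whenever $F$ has a bounded second derivative in some Sobolev norm $\norm\cdot_r$, however strong. Sharper estimates only serve to lower the minimal regularity \eqref{eq:beta}.

Let $D$ be the power of two in $[1/\delta,2/\delta)$ and put $\lambda_i=i^{-p/d}$. The \emph{scores}
\[S_i(x)=\lambda_i^{-1}\scapro{Y-F(x)}{F'(x)e_i},\qquad i=1,\ldots,D,\]
are the normalised coordinates of the negative gradient. We use their continuous versions on $\cD\cap(x^\circ+\operatorname{span}(e_1,\ldots,e_D))$. One evaluation of $F$ and one application of $F'(x)^*$ give all of them. A step with filter $(\gamma_i)$ is the update
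\[x_i\longleftarrow x_i+\gamma_i\lambda_i^{-1}S_i(x),\qquad i=1,\ldots,D.\]
We consider two methods. Each produces estimators $\hmu m$, $m\ge0$, together with a \emph{resolution} $k_m$.
\begin{itemize}
\item[{\bf (L)}] \emph{Landweber iteration.} Fix $s\ge\beta$. The estimator $\hmu m$ results from $m$ steps with $\gamma_i=i^{-2(s+p)/d}$, starting at $x^\circ$. This is \eqref{eq:LW} on the first $D$ coordinates, with the adjoint taken in $H^s$. Put $k_m=1\vee\lceil m^{d/(2s+2p)}\rceil$.
\item[{\bf (M)}] \emph{Multilevel iteration.} Fix $n\in\mathbb N$ and put $k_m=2^m$. The estimator $\hmu m$ results from $\hmu{m-1}$ by $n$ steps with $\gamma_i={\bf 1}(i\le k_m)$, where $\hmu{-1}=x^\circ$.
\end{itemize}
If a step would leave $\cD$, all estimators from then on are set to $x^\circ$. Both methods are stopped at
\begin{equation}\label{eq:tau}
\tau=\min\Big\{m\ge0:\ \sum_{i=1}^lS_i(\hmu m)^2\le\kappa^2\delta^2\,l\ \text{ for all }k_m\le l\le D\Big\},
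\end{equation}
or when $k_m$ reaches $D$, if that happens first. The rule uses only the gradient that the next step needs anyway. If $F$ is linear and diagonal with singular values $\lambda_i$, then $S_i(x)=Y_i-\lambda_ix_i$, and \eqref{eq:tau} compares truncated residuals with their size under pure noise.

The error is measured in $\norm\cdot_\sigma$ for $\sigma\in[-p,\beta]$. The case $\sigma=0$ is the strong (reconstruction) norm and $\sigma=-p$ is the weak (prediction) norm. The benchmark consists of the variance $V_k=\delta^2k^{1+2(\sigma+p)/d}$ and the squared bias
\[
B_k^2=\sum_{i\ge1}\pi_{k,i}\,i^{2\sigma/d}(\mu_i-x_i^\circ)^2,\qquad
\pi_{k,i}=\begin{cases}{\bf 1}(i>k)&\text{for {\bf (M)}},\\ 1\wedge(i/k)^{2(s-\sigma)/d}&\text{for {\bf (L)}}.\end{cases}
\]
For {\bf (M)}, the sum $B_k^2+V_k$ is of the order of the risk of spectral cut-off at $k$ in the linear diagonal model. The balanced oracle is $\ks=\min\{k\ge1:B_k^2\le V_k\}$.

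\subsection{Overview of main results}

Theorem \ref{thm:main} shows that, for every $\mu$ in a neighbourhood of $x^\circ$ that does not depend on $\delta$,
\[\E\big[\norm{\hmu\tau-\mu}_\sigma^2\big]\lesssim\min_{k\ge1}(B_k^2+V_k),\qquad \E[k_\tau]\lesssim\ks.\]
One rule serves all $\sigma\in[-p,\beta]$. For {\bf (M)} the threshold $\kappa=3$ is admissible, and Corollary \ref{cor:path} compares $\hmu\tau$ with the best estimator on its own path. This is the form of oracle inequality set as the ideal in \cite{BHR}, now for nonlinear $F$. There is no conflict with the lower bound of \cite{BHR2}, because the scores carry more information than the residual norm.

For injective $F$, a suitable starting point can be found among finitely many candidates. Corollary \ref{cor:minimax} then gives adaptive minimax estimation over Sobolev balls of arbitrary radius with $O(\log^2(1/\delta))$ gradient evaluations. In Section \ref{sec:appl} we deduce that the minimax squared $L^2$-risk for the non-Abelian X-ray transform is of order $\delta^{4\alpha/(2\alpha+3)}$ for regularity $\alpha>6$. To our knowledge this rate is new even without adaptivity or computational constraints.

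Several ingredients are borrowed. Multilevel iterations for nonlinear problems go back to Scherzer \cite{Sch}, and preconditioning in Hilbert scales to Egger and Neubauer \cite{EN}. Absorbing a loss of derivatives by a growing frequency cut-off is the idea of Nash and Moser \cite{Mo}. De Hoop, Qiu and Scherzer \cite{dHQS} showed that stability can replace the cone condition. Comparison with a smoothed signal is used by Hofmann and Math\'e \cite{HM}. Testing all finer scales is in the spirit of Lepski \cite{Le} and of \cite{Ja}. The point here is that a test on the gradient gives oracle accuracy, and that its noise can be bounded uniformly over all possible iterates with an almost sharp constant.

The scope has limits. Unlike \cite{BHR}, we need a basis in which {\bf F1} and {\bf F2} hold with a known $p$. This excludes severely ill-posed problems and those with a gap between smoothing and stability, such as Darcy flow. Signals rougher than \eqref{eq:beta} are not covered. For {\bf (L)}, the threshold depends on $c$ and adaptation is shown up to regularity $s$.

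\section{Oracle property for early stopping}\label{sec:oracle}

\subsection{The main result}

Constants, including those hidden in $\lesssim$, may depend on $d,p,q,r,\beta,c,L,\kappa$, and for {\bf (L)} on $s$. They do not depend on $\delta$, $\mu$ or $n$.

\begin{theorem}\label{thm:main}
Grant Assumption {\bf (F)}. There are constants $\eps,\delta_0,\kappa_0>0$, not depending on $\kappa$, with the following property. Use {\bf (M)} with $\kappa\ge3$ and $n\ge2c^{-2}\log(1/\delta)$, or {\bf (L)} with $\kappa\ge\kappa_0$. If $\delta\le\delta_0$ and $\norm{\mu-x^\circ}_\beta\le\eps$, then for all $\sigma\in[-p,\beta]$
\begin{equation}\label{eq:oracle}
\E\big[\norm{\hmu\tau-\mu}_\sigma^2\big]\lesssim\min_{k\ge1}\big(B_k^2+V_k\big).
\end{equation}
Moreover, $\E[k_\tau^t]\le C_t\,\ks^t$ for every $t>0$.
\end{theorem}

\begin{remark}
With $\kappa=3$ and $n=\lceil\log^2(1/\delta)\rceil$, method {\bf (M)} satisfies the hypotheses for small $\delta$ and uses neither $c$ nor $L$. Since every fixed $\kappa\ge3$ is allowed, the threshold needs only an upper bound of the right order for $\delta$. The rule of \cite{BHR} needs $\delta^2$ with relative accuracy $D^{-1/2}$.
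\end{remark}

\subsection{Normalisation and basic estimates}

The substitution $x\mapsto(\lambda_i(x_i-x^\circ_i))_i$, together with the change $\sigma\mapsto(\sigma+p)/d$ of all smoothness indices, leaves the scores and both methods unchanged. In the proofs of Sections \ref{sec:oracle}, \ref{sec:iter} and \ref{sec:app} we therefore assume
\[x^\circ=0,\quad d=1,\quad p=0,\quad q,r\ge0,\quad\beta>r+\max(q,\tfrac12).\]
We write $\abs\cdot=\norm\cdot_0$, which is now the weak norm, and take adjoints with respect to it. For {\bf (M)} we put $s=\beta$. Let $P_k$ be the projection onto $X_k=\operatorname{span}(e_1,\ldots,e_k)$, let $A=F'(\mu)$, and let $\Pi_k$ be the orthogonal projection of $\cH$ onto $AX_k$. The score vector is
\begin{equation}\label{eq:score}
S(x)=\delta\zeta(x)-P_DF'(x)^*\big(F(x)-F(\mu)\big),\qquad\zeta(x)=P_DF'(x)^*\xi.
\end{equation}
Put
\[\eta=c^3/400,\qquad\rho=\eta/L,\qquad\cB=\{x\in X_D:\norm{x-\mu}_\beta\le\rho\}.\]
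We always take $\delta\le\eps\le\rho/2$, so that $P_k\mu\in\cB\subset\cD$ for $k\le D$. Let $b_k$ be the bias $B_k$ for $\sigma=0$. Both $b_k$ and $B_k$ are nonincreasing in $k$, and
\begin{equation}\label{eq:bias}
\abs{\mu-P_k\mu}\le b_k,\qquad k^\sigma b_k\vee\norm{\mu-P_k\mu}_\sigma\le B_k\le\eps k^{\sigma-\beta}.
\end{equation}

On $\cB$ a cone condition follows by interpolation.

\begin{lemma}\label{lem:cone}
Let $x\in\cB$, $e=x-\mu$ and $w=\norm{F(x)-F(\mu)}$. Then $\frac c2\abs e\le w\le\abs e$ and
\begin{equation}\label{eq:cone}
\norm{F(x)-F(\mu)-Ae}\vee\norm{F(x)-F(\mu)-F'(x)e}\le\tfrac\eta2\abs e\le\tfrac w{400}.
\end{equation}
For $k\le D$, the vector $h=x-P_k\mu$ satisfies $\abs h\le2w/c+b_k$ and
\begin{equation}\label{eq:drift}
\scapro{\delta\zeta(x)-S(x)}h\ge\tfrac78w^2-wb_k.
\end{equation}
\end{lemma}

\begin{proof}
Integrating {\bf F3} along the segment from $\mu$ to $x$ bounds both remainders by $\frac L2\norm e_r\norm e_q$. H\"older's inequality gives $\norm e_r\norm e_q\le\abs e\norm e_{r+q}\le\rho\abs e$. This proves the first bound in \eqref{eq:cone}. Now {\bf F2} yields $w\ge(c-\eta/2)\abs e\ge\frac c2\abs e$, which implies the second bound, and {\bf F1} yields $w\le\abs e$.

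Finally, $h=e+(\mu-P_k\mu)$. The left side of \eqref{eq:drift} equals $\scapro{F(x)-F(\mu)}{F'(x)h}$, which is at least $w^2-w^2/400-wb_k$.
\end{proof}

The iterates depend on $\xi$, so $\zeta(x)$ must be controlled uniformly in $x$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:noise}
There is a random integer $K\ge400$ with $P(K>k)\le Ce^{-k/C}$ for all $k$, such that for $K\le k\le D$ and all $x\in\cD\cap X_D$
\begin{gather}
\abs{P_k\zeta(x)}\le\tfrac54\sqrt k,\qquad\norm{\Pi_k\xi}\le\tfrac54\sqrt k,\label{eq:N1}\\
\abs{P_k\zeta(x)-P_kA^*\xi}\le2\eta\sqrt k\quad\text{if }\norm{(F'(x)-A)P_k}_{\rm op}\le\eta.\label{eq:N2}
\end{gather}
For small $\delta$ we also have, with probability at least $1-e^{-D/4}$,
\begin{equation}\label{eq:N3}
\delta\norm{\zeta(x)-\zeta(x')}_{-s}\le\tfrac12\norm{x-x'}_s+\delta^{s+1}\quad\text{for all }x,x'\in\cD\cap X_D.
\end{equation}
\end{lemma}

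Bounds on partial sums are used through the norms
\[\tn h_k^2=\sum_i\big(1\vee(i/k)^{2s}\big)h_i^2,\]
which satisfy, for $0\le\sigma\le s$,
\begin{equation}\label{eq:tn}
k^{-\sigma}\norm h_\sigma\le\tn h_k\le\abs h+k^{-s}\norm{h-P_kh}_s.
\end{equation}

\begin{lemma}\label{lem:sum}
If $v\in X_D$ and $\abs{P_lv}\le a\sqrt{l/k}$ for $k\le l\le D$, then $\abs{\scapro vh}\lesssim a\tn h_k$ for all $h\in X_D$, and $\norm v_{-s}\lesssim a$.
\end{lemma}

\begin{proof}
Split the indices $i>k$ into the blocks $2^jk<i\le2^{j+1}k$. As $s>1/2$,
\[\sum_i\big(1\wedge(k/i)^{2s}\big)v_i^2\le a^2+\sum_{j\ge0}2^{-2js}\,2^{j+1}a^2\lesssim a^2.\]
The left side dominates $\norm v_{-s}^2$, and the Cauchy--Schwarz inequality gives the other claim.
\end{proof}

Let $\kw$ be the smallest power of two with $b_k\le\delta\sqrt k$, and let $\bar k$ be the smallest power of two with $\eps k^{-\beta}\le\delta\sqrt k$. By \eqref{eq:bias} we have $\kw\le\bar k$. Since $\bar k$ is of order $(\eps/\delta)^{2/(2\beta+1)}$, we have $\bar k<D$ for small $\delta$.

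Let $\Omega$ be the event $\{K\le\bar k\}$, intersected for {\bf (L)} with the event \eqref{eq:N3}. For fixed $\eps$, the probability of $\Omega^c$ decays faster than any power of $\delta$. Put
\[\nu_k=\delta\sqrt{k\vee K},\qquad E_k=b_k+\nu_k,\]
and let $k^*$ be the smallest power of two not below $\kw\vee K$. On $\Omega$ we have $k^*\le\bar k$ and
\begin{equation}\label{eq:Ek}
E_k\le\eps k^{-\beta}+\delta\sqrt{\bar k}\lesssim\eps k^{-\beta}\qquad\text{for }k\le\bar k.
\end{equation}
Also $\delta\abs{P_l\zeta(x)}\le\frac54\delta\sqrt{l\vee K}\le\frac54\nu_k\sqrt{l/k}$ for $l\ge k$. So on $\Omega$, for $k\le D$, $x\in\cD\cap X_D$ and $h\in X_D$,
\begin{equation}\label{eq:pair}
\delta\abs{\scapro{\zeta(x)}h}\lesssim\nu_k\tn h_k,\qquad\delta\norm{\zeta(x)}_{-s}\lesssim\nu_k.
\end{equation}

\subsection{Proof of the oracle inequality}

The dynamics enter only through the following statement, which says that the rule does not stop too late. It is proved in Section \ref{sec:iter}.

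\begin{proposition}\label{prop:late}
If $\eps$ is small and $\kappa_0$ is large enough, the following holds on $\Omega$. The inequalities in \eqref{eq:tau} are satisfied at $\tau$, we have $k_\tau\le k^*$ and $\hmu\tau\in\cB$, and
\begin{equation}\label{eq:tail}
k^{-s}\norm{\hmu\tau-P_k\hmu\tau}_s\lesssim E_k\qquad\text{for }k^*\le k\le D.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work on $\Omega$ and let $k^*\le k\le D$, so that $\nu_k=\delta\sqrt k$. Put $x=\hmu\tau$, and let $h$ and $w$ be as in Lemma \ref{lem:cone}. That lemma, \eqref{eq:tn} and \eqref{eq:tail} give $\tn h_k\lesssim w+E_k$.

Since $k\ge k_\tau\vee K$, the stopping rule and \eqref{eq:N1} show that $v=\delta\zeta(x)-S(x)$ satisfies $\abs{P_lv}\le(\kappa+\frac54)\delta\sqrt l$ for $k\le l\le D$. By \eqref{eq:drift} and Lemma \ref{lem:sum},
\[\tfrac78w^2-wb_k\le\scapro vh\lesssim\delta\sqrt k\,(w+E_k).\]
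Hence $w\lesssim E_k$ and $\tn h_k\lesssim E_k$. With \eqref{eq:tn} and \eqref{eq:bias} we obtain
\begin{equation}\label{eq:allk}
\norm{x-\mu}_\sigma^2\lesssim k^{2\sigma}E_k^2+\norm{\mu-P_k\mu}_\sigma^2\lesssim B_k^2+V_k\qquad\text{for all }k^*\le k\le D.
\end{equation}

Let $k_\circ$ attain the minimum $\mathcal R$ in \eqref{eq:oracle}. If $k_\circ\ge D$, take $k=D$ in \eqref{eq:allk}. By \eqref{eq:bias} and $\delta D\ge1$ we have $B_D^2\le V_D\le\mathcal R$.

If $k_\circ<D$, take $k=k_\circ\vee k^*$. Then $B_k^2+V_k\lesssim\mathcal R+V_{\kw}+V_K$. We claim that $V_{\kw}\lesssim\mathcal R$. This is clear if $\kw\le2k_\circ$. Otherwise $l=\kw/2$ exceeds $k_\circ$ and satisfies $b_l>\delta\sqrt l$, so that
\[\mathcal R\ge B_l^2\ge l^{2\sigma}b_l^2>V_l\gtrsim V_{\kw}.\]
Furthermore $\E[V_K]\lesssim\delta^2\le\mathcal R$ by Lemma \ref{lem:noise}. Outside $\Omega$ the error is at most $2$, because $\hmu\tau\in\cD$, and $P(\Omega^c)\lesssim\delta^2$. This proves \eqref{eq:oracle}.

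By \eqref{eq:bias} we have $b_{\ks}\le\delta\sqrt{\ks}$ and thus $\kw\le2\ks$. The moment bound follows from $k_\tau\le2(\kw\vee K)$ on $\Omega$ and $k_\tau\le D$ on $\Omega^c$.
\end{proof}

\section{Control of the iterations}\label{sec:iter}

We work on $\Omega$. The constants in the proof of Proposition \ref{prop:late} depend neither on $\eps$ nor on $\kappa$.

\subsection{The multilevel method}

At level $k$ the iteration approaches the least squares estimator $\widetilde\mu_k\in X_k$ of the linearised model, which is defined by $A\widetilde\mu_k=\Pi_k(A\mu+\delta\xi)$. Pythagoras' theorem, \eqref{eq:N1} and {\bf F2} give
\begin{equation}\label{eq:lin}
\norm{A(\widetilde\mu_k-\mu)}^2\le b_k^2+\tfrac{25}{16}\nu_k^2,\qquad\abs{\widetilde\mu_k-\mu}\le\tfrac5{4c}E_k.
\end{equation}

\begin{lemma}\label{lem:lin}
If $\eps$ is small enough, then for every $k=2^m\le\bar k$ all iterates of {\bf (M)} at level $k$ lie in $\cB$. If in addition $k\ge k^*$, then $\abs{\hmu m-\widetilde\mu_k}\le\frac1{10}\delta\sqrt k$.
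\end{lemma}

\begin{proof}
Call $x\in X_k$ \emph{admissible} if $\abs{x-\mu}\le\frac\rho2k^{-\beta}$. Then $\norm{x-\mu}_t\le\rho k^{t-\beta}$ for $0\le t\le\beta$. Hence $x\in\cB$, and {\bf F3} gives
\[\norm{(F'(x)-A)P_k}_{\rm op}\le L\rho k^{r+q-\beta}\le\eta.\]
Since $P_kA^*A\widetilde\mu_k=P_kA^*(A\mu+\delta\xi)$, the next iterate $x^+=x+P_kS(x)$ satisfies
\begin{align*}
x^+-\widetilde\mu_k={}&(I-P_kA^*A)(x-\widetilde\mu_k)+\delta\big(P_k\zeta(x)-P_kA^*\xi\big)\\
&-P_k(F'(x)-A)^*\big(F(x)-F(\mu)\big)\\
&-P_kA^*\big(F(x)-F(\mu)-A(x-\mu)\big).
\end{align*}
The operator $I-P_kA^*A$ has norm at most $1-c^2$ on $X_k$. Put $\eta_k=\eta$ for $k\ge K$ and $\eta_k=\frac54$ for $k<K$. The second term has norm at most $2\eta_k\nu_k$. For $k\ge K$ this is \eqref{eq:N2}, and for $k<K$ it follows from \eqref{eq:N1} and $\abs{P_kA^*\xi}\le\norm{\Pi_K\xi}$. By Lemma \ref{lem:cone} the last two terms contribute at most $\frac32\eta\abs{x-\mu}$. Using \eqref{eq:lin} we arrive at
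\[\abs{x^+-\widetilde\mu_k}\le(1-c^2/2)\abs{x-\widetilde\mu_k}+4\eta_kE_k/c.\]
Denote the iterates at level $k$ by $x_0,\ldots,x_n$. As long as $x_0,\ldots,x_{j-1}$ are admissible,
\begin{equation}\label{eq:contr}
\abs{x_j-\widetilde\mu_k}\le(1-c^2/2)^j\abs{x_0-\widetilde\mu_k}+8\eta_kc^{-3}E_k.
\end{equation}

We show by induction over the levels that $\abs{x_0-\mu}\le C_1\eps k^{-\beta}$ for a constant $C_1\ge1$. At level $k=1$ this holds because $x_0=0$. Suppose it holds at level $k\le\bar k$. Then \eqref{eq:contr}, \eqref{eq:lin} and \eqref{eq:Ek} give $\abs{x_j-\mu}\le(C_1+C)\eps k^{-\beta}$. For small $\eps$ all $x_j$ are therefore admissible, and $\abs{x_0-\widetilde\mu_k}\le1$. As $(1-c^2/2)^n\le\delta$, we obtain
\[\abs{x_n-\widetilde\mu_k}\le\delta+8\eta_kc^{-3}E_k.\]
Thus $\abs{x_n-\mu}\le C_2\eps k^{-\beta}$ with $C_2\ge1$ independent of $C_1$. The choice $C_1=2^\beta C_2$ closes the induction.

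For $k\ge k^*$ we have $k\ge400$, $\eta_k=\eta$ and $E_k\le2\delta\sqrt k$. The last display is then at most $(\frac1{20}+\frac1{25})\delta\sqrt k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:late} for {\bf (M)}]
Let $k=2^m=k^*$ and $x=\hmu m$. By Lemma \ref{lem:lin} and \eqref{eq:lin},
\[\norm{A(x-\mu)}\le\big(\tfrac1{10}+\tfrac{\sqrt{41}}4\big)\delta\sqrt k\le1.71\,\delta\sqrt k.\]
Then \eqref{eq:cone} yields $\norm{F(x)-F(\mu)}\le\frac74\delta\sqrt k$. From \eqref{eq:score}, {\bf F1} and \eqref{eq:N1} we get
\[\abs{P_lS(x)}\le\tfrac54\delta\sqrt l+\tfrac74\delta\sqrt k\le3\delta\sqrt l\qquad\text{for }k\le l\le D.\]
So $\tau\le m$. Lemma \ref{lem:lin} gives $\hmu\tau\in\cB$, and the left side of \eqref{eq:tail} vanishes.
\end{proof}

The same comparison shows that no estimator on the path improves on the benchmark. We consider the levels up to $\bar k$, the balanced resolution for the roughest admitted signals.

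\begin{corollary}\label{cor:path}
For {\bf (M)}, in the setting of Theorem \ref{thm:main},
\[\E\big[\norm{\hmu\tau-\mu}_\sigma^2\big]\lesssim\min_{m:\,k_m\le\bar k}\E\big[\norm{\hmu m-\mu}_\sigma^2\big]+\delta^2.\]
\end{corollary}

\begin{proof}
Let $k=2^m\le\bar k$. By \eqref{eq:oracle} it suffices to prove $B_k^2+V_k\lesssim\E[\norm{\hmu m-\mu}_\sigma^2]+\delta^2$. Since $\hmu m\in X_k$, its error is at least $B_k$. If $k<\kw$, then $V_k\le B_k^2$. If $k$ is below a constant, then $V_k\lesssim\delta^2$. We may thus assume $k\ge\kw$ and $P(K\le k)\ge\frac34$.

The Gaussian vector $\widetilde\mu_k$ has covariance $\delta^2(P_kA^*AP_k)^{-1}\ge\delta^2I$ on $X_k$. By Anderson's inequality, $\abs{(P_k-P_{k/2})(\widetilde\mu_k-\mu)}\ge\frac12\delta\sqrt k$ holds with probability at least $P(\chi^2_{k/2}\ge k/4)\ge\frac12$. Lemma \ref{lem:lin} applies on $\{K\le k\}$. Hence $\norm{\hmu m-\mu}_\sigma\ge\frac25(k/2)^\sigma\delta\sqrt k$ with probability at least $\frac14$.
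\end{proof}

\subsection{The Landweber method}

Here the signal need not belong to $H^s$, and the iterates need not remain bounded in $H^s$ as $\delta\to0$. We combine an energy inequality with the descent of the criterion to keep them in $\cB$.

\begin{proof}[Proof of Proposition \ref{prop:late} for {\bf (L)}]
Write $x_m=\hmu m$ and $w_m=\norm{F(x_m)-F(\mu)}$. The step is $\Delta_m=(i^{-2s}S_i(x_m))_{i\le D}$.

\emph{Energy inequality.} Let $k\le D$ and $h_m=x_m-P_k\mu$. Suppose $x_m\in\cB$. By \eqref{eq:score} and \eqref{eq:pair},
\begin{equation}\label{eq:step}
\norm{\Delta_m}_s=\norm{S(x_m)}_{-s}\le w_m+C\nu_k.
\end{equation}
Lemma \ref{lem:cone}, \eqref{eq:pair} and \eqref{eq:tn} give
\[\scapro{S(x_m)}{h_m}\le-\tfrac78w_m^2+w_mb_k+C\nu_k\big(w_m+b_k+k^{-s}\norm{h_m}_s\big).\]
We insert both bounds into $\norm{h_m+\Delta_m}_s^2=\norm{h_m}_s^2+2\scapro{S(x_m)}{h_m}+\norm{\Delta_m}_s^2$. Young's inequality then yields
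\[\norm{h_m+\Delta_m}_s^2+\tfrac12w_m^2\le(1+k^{-2s})\norm{h_m}_s^2+CE_k^2.\]
Note that $\norm{h_0}_s=\norm{P_k\mu}_s\le k^sb_k$. If $m\le k^{2s}$ and the first $m$ steps stay in $\cB$, it follows that
\begin{equation}\label{eq:energy}
\max_{j\le m}\norm{h_j}_s^2+\sum_{j<m}w_j^2\lesssim k^{2s}E_k^2.
\end{equation}

\emph{Descent.} On $\cB$ consider the criterion
\[J(x)=\norm{F(x)-F(\mu)}^2-2\delta\scapro\xi{F(x)-F(P_k\mu)}.\]
It has a continuously differentiable version with gradient $-2S$. Indeed, its increments equal the line integrals of $-2S$ almost surely on a countable dense set of segments, and $S$ is continuous.

Let $x=x_m$ and $\Delta=\Delta_m$, and suppose $x,x+\Delta\in\cB$. For $y=x+t\Delta$ with $t\in[0,1]$,
\begin{align*}
\scapro{S(x)-S(y)}\Delta={}&\delta\scapro{\zeta(x)-\zeta(y)}\Delta+\scapro{F(y)-F(x)}{F'(y)\Delta}\\
&+\scapro{F(x)-F(\mu)}{(F'(y)-F'(x))\Delta}\\
\le{}&t\big(\tfrac12+1+\eta\big)\norm\Delta_s^2+\delta^{s+1}\norm\Delta_s.
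\end{align*}
Here we used \eqref{eq:N3}, {\bf F1}, {\bf F3} and $Lw_m\le L\rho=\eta$. Since $\scapro{S(x)}\Delta=\norm\Delta_s^2$, integration over $t$ gives
\[J(x+\Delta)-J(x)\le-\tfrac14\norm\Delta_s^2+2\delta^{s+1}\norm\Delta_s\le4\delta^{2s+2}.\]
Over at most $D^{2s}$ steps inside $\cB$, the criterion thus increases by at most $C\delta^2$.

\emph{The iterates stay in $\cB$.} We have $\norm{x_0-\mu}_\beta\le\eps$. By \eqref{eq:step} and \eqref{eq:Ek} with $k=1$, also $\norm{\Delta_0}_\beta\lesssim\eps$. So the first step stays in $\cB$ if $\eps$ is small.

Suppose the first $m$ steps stay in $\cB$, where $1\le m\le\bar k^{2s}$. Take $k=k_m\le\bar k$, so that $m\le k^{2s}\lesssim m$. By \eqref{eq:energy} some $j_0<m$ has $w_{j_0}\lesssim E_k$. Integrating \eqref{eq:pair} along the segment from $P_k\mu$ to $x_j$ and using \eqref{eq:energy} again, we get
\[\abs{J(x_j)-w_j^2}\lesssim\nu_k\tn{h_j}_k\lesssim E_k(w_j+E_k),\qquad j\le m.\]
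Therefore $J(x_m)\le J(x_{j_0})+C\delta^2\lesssim E_k^2$. This forces $w_m\lesssim E_k$ and $\tn{h_m}_k\lesssim E_k$. By \eqref{eq:tn}, \eqref{eq:step} and \eqref{eq:Ek},
\[\norm{x_m+\Delta_m-\mu}_\beta\le k^\beta\tn{h_m}_k+\eps+\norm{\Delta_m}_s\lesssim\eps,\]
with a constant independent of $m$. For small $\eps$ the next step stays in $\cB$. By induction, so do all steps up to $\bar k^{2s}$.

\emph{Stopping.} Apply \eqref{eq:energy} with $k=k^*$ and $m=\lfloor k^{2s}\rfloor\ge400$. As $E_k\le2\delta\sqrt k$, some $j\in[m/2,m)$ has $w_j\lesssim\delta\sqrt k$. For this index $k/4\le k_j\le k$. Hence, for $k_j\le l\le D$,
\[\abs{P_lS(x_j)}\le\tfrac54\delta\sqrt{l\vee K}+w_j\le\kappa_0\delta\sqrt l\]
with a suitable constant $\kappa_0$. So $\tau\le j\le(k^*)^{2s}$ and $k_\tau\le k^*$. For every $k\in[k^*,D]$ we may now apply \eqref{eq:energy} with $m=\tau$, and this gives \eqref{eq:tail}.
\end{proof}

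\section{Minimax adaptation and applications}\label{sec:appl}

\subsection{Adaptation over Sobolev balls}

We return to the original scale. The radius $\eps$ does not shrink with $\delta$, so a starting point can be found by a finite search, as in Alberti and Santacesaria \cite{AS}.

\begin{corollary}\label{cor:minimax}
Let $\Theta=H^{\alpha_0}(R_0)$ with $\alpha_0>\beta$, where $\beta$ satisfies \eqref{eq:beta}. Suppose that {\bf F1} and {\bf F3} hold on $H^\beta(R_0+1)$, that {\bf F2} holds with the same $c$ at every $\mu\in\Theta$, and that $F$ is injective on $\Theta$. Then there is a finite set $\mathcal N\subset\Theta$, independent of $\delta$, with the following property.

Let $x^\circ$ minimise $\norm{F(x)}^2-2\scapro Y{F(x)}$ over $\mathcal N$, and run either method as in Theorem \ref{thm:main}. Then for all $R>0$, $\sigma\in[-p,\beta]$ and $\alpha\ge\alpha_0$, with $\alpha\le s$ for {\bf (L)}, we have as $\delta\to0$
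\begin{align*}
\sup_{\mu\in\Theta\cap H^\alpha(R)}\E\big[\norm{\hmu\tau-\mu}_\sigma^2\big]
&\asymp\inf_{\widehat\mu}\sup_{\mu\in\Theta\cap H^\alpha(R)}\E\big[\norm{\widehat\mu-\mu}_\sigma^2\big]\\
&\asymp\delta^{4(\alpha-\sigma)/(2\alpha+2p+d)}.
\end{align*}
The infimum is over all estimators. With $n=\lceil2c^{-2}\log(1/\delta)\rceil$, method {\bf (M)} uses $O(\log^2(1/\delta))$ evaluations of $F$ and applications of $F'(x)^*$.
\end{corollary}

\begin{proof}
The set $\Theta$ is compact in $H^\beta$, and $F$ is continuous and injective on it. So there is $a>0$ such that $\norm{F(x)-F(\mu)}\le2a$ implies $\norm{x-\mu}_\beta\le\eps$ for $x,\mu\in\Theta$. Choose a finite set $\mathcal N\subset\Theta$ of finitely supported sequences such that $F(\mathcal N)$ is an $a$-net of $F(\Theta)$.

Let $x'\in\mathcal N$ satisfy $\norm{F(x')-F(\mu)}\le a$. A point $x\in\mathcal N$ with $\norm{x-\mu}_\beta>\eps$ is selected only if $2\delta\scapro\xi{F(x)-F(x')}\ge3a^2$. This has probability at most $e^{-1/(C\delta^2)}$, and the error is always bounded. For each of the other points of $\mathcal N$, regarded as a fixed starting point, Theorem \ref{thm:main} applies with $B_k^2\lesssim k^{-2(\alpha-\sigma)/d}$. Summing over these points and taking $k\asymp\delta^{-2d/(2\alpha+2p+d)}$ proves the upper bound.

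For the lower bound consider the signals with $\mu_i\in\{0,\delta/\lambda_i\}$ for $i\le k$ and $\mu_i=0$ for $i>k$. They lie in $\Theta\cap H^\alpha(R)$ if $k$ is a small multiple of $\delta^{-2d/(2\alpha+2p+d)}$. By {\bf F1}, two of them that differ in one coordinate give laws at Kullback--Leibler distance at most $\frac12$. Assouad's lemma \cite[Theorem 2.12]{Ts} bounds the minimax risk from below by a multiple of $\delta^2\sum_{i\le k}i^{2(\sigma+p)/d}\asymp V_k$.

Finally, {\bf (M)} visits at most $1+\log_2D$ levels.
\end{proof}

The set $\mathcal N$ can be very large. Its size enters the constants, but not the dependence on $\delta$. In the examples below, {\bf F1} is understood after rescaling.

\subsection{The non-Abelian X-ray transform}

The signal is a field $\Phi$ of skew-symmetric $N\times N$ matrices on $\R^2$, $N\ge2$, supported in a closed disc $\mathcal K$ inside the open unit disc. For $v\in\mathbb S^1$ let $U(y,v)$ be the orthogonal matrix that solves
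\[v\cdot\nabla_yU+\Phi U=0,\qquad U=I\ \text{ for }y\cdot v\ge1.\]
The forward map is $F(\Phi)(v,z)=U(zv^\perp-v,v)$, with values in $\cH=L^2(\mathbb S^1\times[-1,1];\R^{N\times N})$. For $N=3$ this describes polarimetric neutron tomography.

Monard, Nickl and Paternain \cite{MNP} prove consistency of Bayesian estimators at a polynomial rate. We use their stability theorem \cite[Theorem 2.1]{MNP}: for skew-symmetric $C^1$ fields $\Phi,\Psi$ supported in a fixed compact subset of the open unit disc,
\begin{equation}\label{eq:MNP}
\norm{\Phi-\Psi}_{L^2}\le C\norm{F(\Phi)F(\Psi)^{-1}-I}_{H^1},
\end{equation}
where $C$ is bounded on bounded subsets of $C^1$. Bohr and Nickl \cite{BN} obtain stability estimates for the linearisation at smooth fields. We need {\bf F2} at finite regularity and include a proof.

Fix an arbitrarily large $\bar\alpha$. The spaces of fields in $H^\sigma(\R^2)$ with support in $\mathcal K$ form an interpolation scale \cite[Theorem B.9]{McL}. The embedding from $\sigma=\bar\alpha$ into $\sigma=-\frac12$ has singular values of order $i^{-(\bar\alpha+1/2)/2}$, by duality and \cite[Section 3.3]{ET}. Its singular vectors, suitably normalised, form a basis in which $\norm\cdot_\sigma$ with $d=2$ is equivalent to the Sobolev norm for all $\sigma\in[-\frac12,\bar\alpha]$. Any basis with this property may be used.

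\begin{proposition}\label{prop:xray}
For $6<\beta<\alpha_0\le\bar\alpha$ and every $R_0$, the hypotheses of Corollary \ref{cor:minimax} hold with $d=2$, $p=\frac12$, $r=2$ and $q=0$. For $\alpha_0\le\alpha\le\bar\alpha$ the minimax squared $L^2$-risk is therefore of order $\delta^{4\alpha/(2\alpha+3)}$, and early stopping attains it adaptively.
\end{proposition}

\begin{proof}
Injectivity follows from \eqref{eq:MNP}. Variation of constants gives $F'(\Phi)h=F(\Phi)\,I_Wh$, where
\[I_Wh(v,z)=\int_\R W(zv^\perp+tv,v)\,h(zv^\perp+tv)\,dt,\qquad W(y,v)h=\chi(y)\,U^{-1}hU,\]
and $\chi\in C_c^\infty(\R^2)$ equals one on the unit disc. The matrix $F(\Phi)$ is orthogonal, so $\norm{F'(\Phi)h}=\norm{I_Wh}$. The map $\Phi\mapsto U$ is Lipschitz in the supremum norm, which gives {\bf F3} because $H^2\subset L^\infty$. Moreover $W^*W=\chi^2I$. Since $H^\beta\subset C^5$, the map $\Phi\mapsto W\in H^5(\R^2\times\mathbb S^1)$ is continuous on $H^\beta$ and bounded on bounded sets.

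\emph{Upper bound.} Regard $v$ as a complex number and expand $W=\sum_{j\in\mathbb Z}W_j(y)v^j$. With $\langle\omega\rangle=(1+\abs\omega^2)^{1/2}$ put $a_j=\int\langle\omega\rangle^{3/2}\abs{\widehat W_j(\omega)}\,d\omega$. The Cauchy--Schwarz inequality gives
\[\sum_j(1+\abs j)a_j\lesssim\norm W_{H^5}.\]
By Peetre's inequality, multiplication by $W_j$ or $W_j^*$ has norm $O(a_j)$ on $H^\sigma(\R^2)$ for $\abs\sigma\le\frac32$.

Let $Z$ be the Fourier multiplier whose symbol $Z(\omega)$ is the number $v\in\mathbb S^1$ with $v^\perp=\omega/\abs\omega$. Put $T_\pm=\sum_j(\pm Z)^jW_j$. The Fourier slice identity and polar coordinates give
\begin{equation}\label{eq:slice}
\norm{I_Wh}^2=\frac1{2\pi}\sum_\pm\int_{\R^2}\abs{\widehat{T_\pm h}(\omega)}^2\,\frac{d\omega}{\abs\omega}.
\end{equation}
The part $\abs\omega\ge1$ is controlled by the boundedness of $T_\pm$ on $H^{-1/2}$. For $\abs\omega\le1$ we have $\widehat{T_\pm h}(\omega)=\int e^{-i\omega\cdot y}W(y,\pm Z(\omega))h(y)\,dy$, which by duality is $O(\norm W_{H^5}\norm h_{H^{-1/2}})$. Thus
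\begin{equation}\label{eq:upperW}
\norm{I_Wh}\lesssim\norm W_{H^5}\norm h_{H^{-1/2}},
\end{equation}
and {\bf F1} follows.

\emph{Lower bound.} From $\abs{Z(\omega)-Z(\omega')}\le2\min(1,\abs{\omega-\omega'}/\abs\omega)$ we get
\[\langle\omega\rangle\,\abs{Z^j(\omega)-Z^j(\omega')}\lesssim\abs j\,\langle\omega-\omega'\rangle.\]
Hence the commutator $[W_l^*,Z^j]$ maps $H^\sigma$ to $H^{\sigma+1}$ with norm $O(\abs ja_l)$ for $\sigma=\pm\frac12$. Put $T'=\sum_lZ^{-l}W_l^*$. Comparing Fourier coefficients in $W^*W=\chi^2I$ yields
\[T'T_+=\chi^2+Q,\qquad Q=\sum_{l,j}Z^{-l}[W_l^*,Z^j]W_j,\]
and $Q$ maps $H^\sigma$ boundedly to $H^{\sigma+1}$ for $\sigma=\pm\frac12$. For $h\in H^{-1/2}$ supported in $\mathcal K$ we obtain $h=\chi T'T_+h-\chi Qh$. By \eqref{eq:slice},
\[\norm h_{H^{-1/2}}\lesssim\norm{I_Wh}+\norm{\chi Qh}_{H^{-1/2}}.\]
The operator $\chi Q$ is compact on $H^{-1/2}$. So $I_W$ is bounded below on these fields as soon as it is injective on them.

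Suppose $I_Wh=0$. Then $h=-\chi Qh$, which gives first $h\in H^{1/2}$ and then $h\in H^{3/2}$. Let $\widetilde h$ be smooth and supported near $\mathcal K$. Apply \eqref{eq:MNP} to $\Phi+t\widetilde h$ and $\Phi$, divide by $t$ and let $t\downarrow0$. This yields $\norm{\widetilde h}_{L^2}\lesssim\norm{I_W\widetilde h}_{H^1}$. Differentiation under the integral shows that $I_W$ is bounded from $H^1$ to $H^1$. The inequality therefore passes to $h$ by mollification, and $h=0$.

We have proved {\bf F2} at each $\Phi\in\Theta$. By \eqref{eq:upperW}, applied to differences of weights, the best constant depends continuously on $\Phi\in H^\beta$. It is bounded away from zero on the compact set $\Theta$.
\end{proof}

\subsection{Data assimilation for the Navier--Stokes equations}

Now the signal is a divergence-free velocity field with mean zero on the torus $\mathbb T^2$, expanded in the Fourier basis. Let $F(x)=u\in\cH=L^2([0,T]\times\mathbb T^2;\R^2)$ solve
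\[\partial_tu-\nu\Delta u+N(u,u)=0,\qquad u(0)=x.\]
Here $\nu>0$, and $N(u,u')$ is the Leray projection of $\nabla\cdot(u\otimes u')$. Gradient descent with adjoint solves is the usual implementation of variational data assimilation. Bayesian inference in this model, with related estimates for the linearisation, is studied by Konen and Nickl \cite{KN}.

\begin{proposition}
For $3<\beta<\alpha_0$ and every $R_0$, the hypotheses of Corollary \ref{cor:minimax} hold with $d=2$, $p=1$, $r=2$ and $q=-1$. Early stopping thus attains the minimax squared $L^2$-risk $\delta^{4\alpha/(2\alpha+4)}$ for the initial state adaptively.
\end{proposition}

\begin{proof}
It is classical that $u$ exists in $C([0,T];H^2)$ and is bounded there for $x$ in bounded subsets of $H^2$, see \cite[Chapter 2]{KS}. In particular $F$ is injective. As $H^2$ is an algebra, the $H^2$ energy estimate for the difference of two solutions gives $\norm{F(x)-F(x')}_{L^\infty}\lesssim\norm{x-x'}_{H^2}$ on such sets.

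Consider the linear equation
\[\partial_tU-\nu\Delta U+N(u,U)+N(U,u)=f,\qquad U(0)=h.\]
Pair it with $(-\Delta)^{-1}U$ and use $\norm{N(u,U)+N(U,u)}_{H^{-1}}\le2\norm u_{L^\infty}\norm U_{L^2}$. This gives
\begin{equation}\label{eq:NS}
\Big|\tfrac12\tfrac d{dt}\norm U_{H^{-1}}^2+\nu\norm U_{L^2}^2\Big|\le\big(C\norm U_{L^2}+\norm f_{H^{-1}}\big)\norm U_{H^{-1}}.
\end{equation}
Gronwall's lemma yields $\norm U\lesssim\norm h_{H^{-1}}+\norm f_{L^2(0,T;H^{-1})}$.

Let $F'(x)h$ be the solution for $f=0$. With $g=F(x+h)-F(x)$, the remainder $g-F'(x)h$ solves the linear equation with zero initial value and $f=-N(g,g)$. It is therefore $O(\norm h_{H^2}^2)$. So $F'$ is the derivative of $F$, and it satisfies {\bf F1}.

Next let $g=F(x)-F(x')$ and $U'=F'(x')h$. Then $(F'(x)-F'(x'))h$ solves the equation with zero initial value and $f=-N(g,U')-N(U',g)$. Its norm is $O(\norm g_{L^\infty}\norm{U'})$, which gives {\bf F3}.

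Finally, for $f=0$, integration of \eqref{eq:NS} gives $\norm h_{H^{-1}}^2\le\norm{U(t)}_{H^{-1}}^2+C\norm U^2$ for every $t\in[0,T]$. Averaging over $t$ proves {\bf F2}.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{A maximal inequality for Gaussian vectors}

We use a form of Dudley's bound in which the leading term has constant one. For Gaussian concentration and the entropy of ellipsoids we refer to Gin\'e and Nickl \cite{GN}.

\begin{lemma}\label{lem:chain}
Let $\mathcal T$ be a set of linear maps from $\cH$ to $\R^k$ of norm at most $a$. Let $N(v)$ be the smallest size of a $v$-net of $\mathcal T$ in operator norm. Then the supremum $Z=\sup_{T\in\mathcal T}\abs{T\xi}$ of a separable version satisfies, for all $u,t>0$ and a universal constant $C$,
\begin{gather*}
\E[Z]\le a\Big(\sqrt k+\sqrt{2\log N(u)}\Big)+C\int_0^u\Big(\sqrt k+\sqrt{\log N(v)}\Big)dv,\\
P\big(Z>\E[Z]+at\big)\le e^{-t^2/2}.
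\end{gather*}
\end{lemma}

\begin{proof}
The second bound is Gaussian concentration. A single map of norm at most $v$ satisfies $\E\abs{T\xi}\le v\sqrt k$, and $\abs{T\xi}$ is sub-Gaussian about its mean with parameter $v$. The maximum over $M$ such maps therefore has expectation at most $v(\sqrt k+\sqrt{2\log M})$.

For $T\in\mathcal T$ let $T_j$ be a nearest point in a minimal $2^{-j}u$-net, so that $T=T_0+\sum_{j\ge1}(T_j-T_{j-1})$. The first term takes at most $N(u)$ values. The $j$th difference has norm at most $3\cdot2^{-j}u$ and takes at most $N(2^{-j}u)^2$ values. Apply the preceding bound to each term and compare the sum with the integral.
\end{proof}

\subsection{Proof of Lemma \ref{lem:noise}}

By {\bf F3}, the Gaussian field $\zeta$ is Lipschitz in mean square on the finite-dimensional compact set $\cD\cap X_D$. It therefore has a continuous version.

Put $\theta=1/(\beta-r)$. The condition on $\beta$ says exactly that $\theta<2$ and $q\theta<1$. The metric entropy of the ellipsoid $\cD$ in the norm $\norm\cdot_r$ at radius $v$ is $O(v^{-\theta})$. By {\bf F3}, the map $x\mapsto P_kF'(x)^*$ is $Lk^q$-Lipschitz from this norm to the operator norm. Consider the families
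\[\mathcal T_1=\{P_kF'(x)^*:x\in\cD\cap X_D\},\qquad\mathcal T_2=\{T\in\mathcal T_1-P_kA^*:\norm T_{\rm op}\le\eta\}.\]
Their norms are bounded by $a=1$ and $a=\eta$, respectively, and both satisfy $\log N(v)\lesssim(k^q/v)^\theta$. As $\theta<2$, Lemma \ref{lem:chain} gives in either case
\[\E[Z]\le(a+Cu)\sqrt k+C_uk^{q\theta/2}.\]
Fix $u$ with $Cu\le\eta/16$. As $q\theta<1$, we have $\E[Z]\le\frac98a\sqrt k$ for all $k$ above a constant, and then $P(Z>\frac54a\sqrt k)\le e^{-k/128}$. The same bound with $a=1$ holds for $\norm{\Pi_k\xi}$. Let $K$ be the smallest integer, at least $400$, such that \eqref{eq:N1} and \eqref{eq:N2} hold for all $k\in[K,D]$. A union bound over $k$ gives the tail estimate for $K$.

To prove \eqref{eq:N3}, let $\Lambda=\operatorname{diag}(1,\ldots,D)$. For each $u\in[\delta^{s+1},2]$ that is an integer power of two, consider
\[\mathcal T_u=\big\{\Lambda^{-s}P_D(F'(x)-F'(x'))^*:\ x,x'\in\cD\cap X_D,\ \norm{x-x'}_r\le u\big\}.\]
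Since $s\ge q$, these maps have norm at most $Lu$ and depend on $(x,x')$ in an $L$-Lipschitz way in each argument. Both arguments range in the unit ball of the $D$-dimensional space $(X_D,\norm\cdot_r)$, so $\log N(v)\lesssim D\log(2+1/v)$. Apply Lemma \ref{lem:chain} with this $u$ and $t=\sqrt D$. With probability at least $1-e^{-D/2}$,
\[\delta\sup_{T\in\mathcal T_u}\abs{T\xi}\le Cu\,\delta\sqrt{D\log(1/\delta)}\le u/4,\]
where the last step holds for small $\delta$ because $D<2/\delta$. There are $O(\log(1/\delta))$ values of $u$, so for small $\delta$ the bound holds for all of them with probability at least $1-e^{-D/4}$. Given $x$ and $x'$, take the smallest such $u\ge\norm{x-x'}_r$. Then $u\le2\max(\norm{x-x'}_s,\delta^{s+1})$, and \eqref{eq:N3} follows. \qed

\end{document}
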